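\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\bA{\mathbb{A}}
\def\bF{\mathbb{F}}
\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\rd{\mathrm{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\codim}{codim}

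\title[The Swan conductor function on a rigid annulus]{The Swan conductor function on a rigid annulus, without semi-stable reduction or nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bah's theorem on the Abbes--Saito Swan conductor of an \'etale $\bF_\ell$-sheaf on a rigid annulus. As a function of the radius, this conductor is continuous and piecewise linear with finitely many integer slopes, it is convex between the radii of the ramification points, and the characteristic cycle computes its slopes. Piecewise linearity comes from moving one valuation of rank two. Convexity comes from the Grothendieck--Ogg--Shafarevich formula on the affine line and a descent through nested discs. We obtain the slopes themselves, and continuity at the ramification radii as well. At the corners of the function, the original slope formula needs two correction terms, which we determine.
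\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{Setting}
We work over a field $K$, complete for a discrete valuation $v$, whose residue field $k$ is algebraically closed of characteristic $p>0$. Fix rational numbers $0\leq r<r'$ and consider the closed annulus $C=\{r\leq v(\xi)\leq r'\}$. The \emph{radius} of a point of $C$ is the value of $v(\xi)$ there. Fix also a finite field $\Lambda$ of characteristic $\ell\neq p$ and a nontrivial character $\psi:\bF_p\to\Lambda^\times$. Throughout, $\cF$ is a \emph{meromorphic} \'etale sheaf of $\Lambda$-modules on $C$: it is lisse outside a finite set $Z$ of rigid points. We write $r_1>\dots>r_n$ for the radii of the points of $Z$.

\subsection{}\label{Invariants}
We recall the invariants studied in \cite{Bah22}. Given $t\in[r,r']\cap\bQ$, choose a finite extension $K'$ of $K$ with an element $c$ of valuation $t$, and put $T=\xi/c$. Let $E_t$ be the completion of $K'(T)$ for the Gauss valuation. This is the completed local field along the special fiber of the normalized integral model of the circle $v(\xi)=t$. Its residue field $k(\overline T)$ is the function field of $\bP^1_k$. The sheaf $\cF$ gives a representation $M_t$ of the group of a finite Galois extension $E'_t/E_t$. As in \cite[1.2]{Bah22}, we take $K'$ so large that $E'_t/E_t$ has ramification index $1$; we may also assume that $p$ is not a uniformizer of $K'$. The inertia group is then a $p$-group. Let $\overline M_t\subset M_t$ be its space of invariants and $m_t$ the codimension of $\overline M_t$.

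The logarithmic ramification theory of Abbes and Saito \cite{AS02,Hu15} attaches to $M_t$ a Swan conductor and a nonzero characteristic cycle
\[
\sw_{\AS}(\cF,t)\in\bQ,\qquad \CC_\psi(M_t)\in\big(\Omega^1_{k(\overline T)}\big)^{\otimes m_t};
\]
see \ref{AS-Def}. The conductor is measured with $v$, so that it does not depend on $K'$. Following Bah, we set
\begin{equation}\label{Phi}
\varphi_s(\cF,t)=-\ord_0\CC_\psi(M_t)-m_t.
\end{equation}
The Galois representation $\overline M_t$ of $k(\overline T)$ has a classical Swan conductor $\Sw_u(\overline M_t)$ at each $u\in\bP^1(k)$. We define two more integers:
\begin{equation}\label{Delta}
\delta^+(t)=\Sw_0(\overline M_t),\qquad
\delta^-(t)=\Sw_\infty(\overline M_t)+\sum_{u\in k^\times}\ord_u\CC_\psi(M_t).
\end{equation}
A \emph{corner} of a piecewise linear function is an interior point where its left and right derivatives differ.

\begin{thm}\label{Main}
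Let $\cF$ be a meromorphic \'etale sheaf of $\Lambda$-modules on $C$.
\begin{itemize}
\item[(i)] The function $\sw_{\AS}(\cF,\cdot)$ extends to a continuous, piecewise linear function on $[r,r']$, with finitely many pieces and with integer slopes.
\item[(ii)] It is convex on every interval whose interior contains none of the $r_i$.
\item[(iii)] For rational numbers $r\leq t<t'\leq r'$, we have
\begin{equation}\label{Main1}
\begin{split}
\frac{d}{dt}\sw_{\AS}(\cF,t+)&=\varphi_s(\cF,t)+\delta^+(t),\\
\frac{d}{dt}\sw_{\AS}(\cF,t'-)&=\varphi_s(\cF,t')-\delta^-(t').
\end{split}
\end{equation}
\item[(iv)] At a rational point of $\left]r,r'\right[-\{r_1,\dots,r_n\}$, the integers $\delta^+$ and $\delta^-$ are nonnegative, and both vanish unless the point is a corner. Hence, for two such points $t<t'$ which are not corners,
\begin{equation}\label{Main2}
\frac{d}{dt}\sw_{\AS}(\cF,t+)-\frac{d}{dt}\sw_{\AS}(\cF,t'-)=\varphi_s(\cF,t)-\varphi_s(\cF,t').
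\end{equation}
\end{itemize}
\end{thm}

This is \cite[Theorem 1.3]{Bah22}, with two additions and one correction. The additions are that (i) holds across the radii $r_i$, and that (iii) gives each slope and not only differences of slopes. The correction concerns \eqref{Main2}, which is asserted in \emph{loc.\ cit.} even when $t$ or $t'$ is one of the finitely many corners. In that generality it is false; see \ref{Counterexample}. By (iii), the formula valid for all $t<t'$ has the extra term $\delta^+(t)+\delta^-(t')$ on its right-hand side.

\subsection{}\label{History}
The variation of the discriminant of a cover was studied by L\"utkebohmert \cite{Lut93}. Ramero \cite{Ram05} proved the analogue of \ref{Main} for lisse sheaves in mixed characteristic, with Huber's conductor \cite{Hub01} in place of that of Abbes and Saito. His proof of convexity uses semi-stable reduction and vanishing cycles; he also has an elementary argument for the discriminant, that is, for the regular representation. Bah treated the disc in \cite{Bah20} and the annulus in \cite{Bah22}. His proof combines semi-stable reduction, a Hurwitz formula of Kato, the compactification and algebraization of formal models, a rigid Runge theorem, and the projectivity and rationality of an equivariant complex of nearby cycles. Related results on piecewise linearity and balancing, for the different and the Herbrand function of a morphism of Berkovich curves, are in \cite{CTT16,Tem17,Boj19}.

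\subsection{}\label{Strategy}
Our proof takes place in the function field of a cover trivializing $\cF$. After enlarging the ground field, we define a conductor $s(x)$ at Gauss points $x$ with arbitrary center and real radius, and a number $\varphi_u$ for each direction $u$ at $x$. There are three steps.

First, the pair $(s(x),\varphi_u)$ is a linear combination of the values of a rank two valuation on finitely many elements $\sigma z/z-1$ (\ref{Local}). Second, a look at characteristic polynomials shows that this valuation can be moved a little in the direction $u$ without changing its stabilizer (\ref{Transport}). So $s$ is linear there, with slope $\varphi_u$, and compactness of $[r,r']$ gives piecewise linearity. Third, we prove a positivity statement, from which convexity follows because $\Omega^1_{\bP^1}$ has degree $-2$.

\begin{prop}[cf.\ \ref{NoPole} and \ref{Comparison}]\label{Intro-NoPole}
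If $t\in[r,r']\cap\bQ$ is none of the $r_i$, then $\CC_\psi(M_t)$ has no pole on $\bP^1_k-\{0,\infty\}$.
\end{prop}

A pole would give an open disc violating a certain inequality. The Grothendieck--Ogg--Shafarevich formula passes such a violation on to smaller discs. This is impossible, because an \'etale cover splits near each point (\ref{Descent}).

Besides textbook facts on valuations and affinoids, we use three results: the stability theorem of Grauert and Remmert \eqref{Stability}, the Grothendieck--Ogg--Shafarevich formula on $\bA^1_k$ \eqref{GOS}, and the formula of Kato and Hu for the characteristic cycle (\ref{KatoHu}). The last concerns a single discretely valued field. It is also an input of \cite{Bah22}, where it is needed already to define the integer \eqref{Phi}.

The first step is a form of known computations: rank two conductors are due to Kato \cite{Kat87a} and Huber \cite{Hub01}, and they are related to differential forms in \cite{Kat87b}, \cite[\S 11]{Hu15} and \cite[\S 8]{Bah20}. Ramero also works with the value group $\bR$. Deducing convexity from a sum formula and an inequality on discs is modeled on the theory of $p$-adic differential equations \cite[\S 11.3]{Ked10}. The simplification lies in the proofs of \ref{Transport} and \ref{Descent}, which replace the geometric tools listed in \ref{History}.

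\subsection{}
Section \ref{Notations} sets up the valuations. The three steps occupy Sections \ref{Conductors}, \ref{Variation} and \ref{Positivity}. In Section \ref{Conclusion} we identify our invariants with those of \ref{Invariants} and deduce Theorem \ref{Main}.

\section{Notations and Conventions}\label{Notations}

\subsection{}\label{Cover}
Fix an algebraically closed, spherically complete valued extension $\bK$ of $K$, with value group $\bR$ and residue field $k$ (see \cite{Poo93}). Finite extensions of $K$ are taken inside $\bK$. For $a\in\bK$ and $t\in\bR$, put
\[
D(a,t)=\{v(\xi-a)\geq t\},\qquad D^\circ(a,t)=\{v(\xi-a)>t\}.
\]
By spherical completeness, the members of any chain of such discs have a common point in $\bK$.

Choose $g\in K[\xi]$ with zero set $Z$, and let $U_0\subset C$ be the affinoid $v(g)\leq N$. For a large integer $N$, its base change $U$ to $\bK$ is the complement in $C_\bK$ of disjoint open discs $D^\circ(a,\rho_a)$, where $g(a)=0$ and $\rho_a>v(a)$. In particular, $U$ contains the circle $v(\xi)=t$ for every $t\in[r,r']$ other than the $r_i$.

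The sheaf $\cF|U_0$ is given by a finite \'etale Galois cover $X_0\to U_0$ and a representation $M$ of its group \cite[2.10]{deJ95}. Let $X$ be a connected component of $(X_0)_\bK$ and $G$ its stabilizer. Let $F$ and $L$ be the fields of fractions of $\cO(U)$ and $\cO(X)$. Then $L/F$ is Galois with group $G$.

Rational functions are dense in $\cO(U)$, and a nonzero element of $\cO(U)$ is a polynomial times a unit \cite[\S 2.2]{FvdP04}. Approximating the unit by a rational function, we see that every $f\in F^\times$ has the form
\begin{equation}\label{Factor}
f=f_0(1+f_1),\qquad f_0\in\bK(\xi)^\times,\quad f_1\in\cO(U),\quad |f_1|_{\sup}<1.
\end{equation}

\subsection{}\label{Points}
Let $x=x_{a,t}$ stand for the Gauss valuation $v_x\big(\sum b_i(\xi-a)^i\big)=\min_i(v(b_i)+it)$. We call $x$ a \emph{Gauss point} if $a=0$ and $r\leq t\leq r'$, or if $D^\circ(a,t)\subset U$. In both cases $v_x$ extends by continuity to $\cO(U)$, and then to $F$ by \eqref{Factor}. The completion $\widehat F_x$ is that of $\bK(\xi)$. The residue field $\kappa_x$ is the rational function field over $k$ in the reduction of $(\xi-a)/c$, where $v(c)=t$.

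A \emph{direction} at $x$ is a place $u$ of $\kappa_x/k$. There is the direction $\infty$. We identify the others with the open discs $D^\circ(b,t)\subset D(a,t)$, this disc being the zero of the reduction of $(\xi-b)/c$. For $f\in F^\times$, let $\ord_u(f)$ be the order at $u$ of the reduction of $f/c'$, where $c'\in\bK$ and $v(c')=v_x(f)$. Then
\[
\nu_u=(v_x,\ord_u):F^\times\to\bR\times\bZ
\]
is a surjective valuation for the lexicographic order, with residue field $k$.

\subsection{}\label{Paths}
A \emph{path} starting from $(x,u)$ is a family $(x_\eps,u_\eps)$ of Gauss points with directions, defined for small $\eps\geq0$, equal to $(x,u)$ for $\eps=0$, and of one of the two forms
\[
\big(x_{a,t+\eps},\,D^\circ(a,t+\eps)\big)\qquad\text{or}\qquad\big(x_{a,t-\eps},\,\infty\big).
\]
For each $f\in F^\times$ we have, for all sufficiently small $\eps$,
\begin{equation}\label{Move}
v_{x_\eps}(f)=v_x(f)+\eps\ord_u(f),\qquad \ord_{u_\eps}(f)=\ord_u(f).
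\end{equation}
Indeed, \eqref{Factor} reduces this to $f=\xi-b$, where it is immediate. In particular, $\nu_{u_\eps}(f)$ and $\nu_u(f)$ have the same sign for small $\eps$.

\subsection{}\label{Upstairs}
Let $v_y$ be an extension of $v_x$ to $L$, with residue field $\kappa_y$, decomposition group $G_y$ and inertia group $I_y$. Put $q=|I_y|$. The stability theorem says that finite extensions of $\widehat F_x$ have no defect \cite[5.3.2/1 and 3.6.2]{BGR84}. As the value group is divisible, this gives
\begin{equation}\label{Stability}
[\kappa_y:\kappa_x]=|G_y|.
\end{equation}
The extension $\kappa_y/\kappa_x$ is normal with automorphism group $G_y/I_y$, and its maximal separable subextension is the residue field of $L^{I_y}$. By \eqref{Stability}, its inseparable degree is $q$. So $q$ is a power of $p$. Since $\kappa_y$ is a function field in one variable over a perfect field, the maximal separable subextension is the field $\kappa_y^q$ of $q$-th powers.

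Let $w$ be a place of $\kappa_y$ above a direction $u$ at $x$. Its stabilizer $G_w\subset G_y$ contains $I_y$, and $G_w/I_y$ is the inertia group of $\kappa_y^q/\kappa_x$ at $w$. Hence $G_w$ has a unique Sylow $p$-subgroup $P_w$, and $w$ has ramification index $e=|G_w|$ over $u$. We normalize $\ord_w$ so that it \emph{extends} $\ord_u$; its value group is $\frac1e\bZ$. As in \ref{Points}, we get a valuation
\[
\nu_w=(v_y,\ord_w):L^\times\to\bR\times\tfrac1e\bZ
\]
with residue field $k$. As $y$ and $w$ vary, the $\nu_w$ are the extensions of $\nu_u$ to $L$. They form one $G$-orbit, and the stabilizer of $\nu_w$ is $G_w$. A \emph{uniformizer at $w$} is an element $z\in L$ with $\nu_w(z)=(0,1/e)$. For $b\in\kappa_y^\times$ and $0\neq\omega\in\Omega^1_{\kappa_x}$, we put $\ord_w(b\otimes\omega)=\ord_w(b)+\ord_u(\omega)$.

\subsection{}\label{Lambda}
Let $\chi$ be the Brauer character of $M$, with complex values. For $\sigma$ of $p$-power order, put $\lambda(\sigma)=\dim M-\operatorname{Re}\chi(\sigma)$. On a $p$-group, $M$ lifts to characteristic zero and $\chi$ is an ordinary character. In particular,
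\begin{equation}\label{SumLambda}
\sum_{\sigma\in I_y-\{1\}}\lambda(\sigma)=q\codim M^{I_y}.
\end{equation}

\section{Conductors at a Gauss point}\label{Conductors}

We keep the notation of \ref{Upstairs}. An element $h\in L$ is a \emph{generator at $y$} if $v_y(h)=0$ and $\overline h\notin\kappa_y^p$. For example, a uniformizer at $w$ is a generator at $y$. For such an $h$, let
\[
\omega_h=\rd(\overline h^{\,q})\in\Omega^1_{\kappa_y^q}=\kappa_y^q\otimes_{\kappa_x}\Omega^1_{\kappa_x}.
\]
The differential is taken in the field $\kappa_y^q$, so it is nonzero.

\begin{lem}\label{Generators}
Let $h,h'$ be generators at $y$ and put $\theta=\rd\overline{h'}/\rd\overline h\in\kappa_y^\times$. Then $\omega_{h'}=\theta^q\omega_h$. For $\sigma\in I_y-\{1\}$, we have $\sigma h\neq h$, and $(\sigma h'-h')/(\sigma h-h)$ is a $v_y$-unit with reduction $\theta$.
\end{lem}

\begin{proof}
The first claim follows by applying the isomorphism $\kappa_y\to\kappa_y^q$, $b\mapsto b^q$. For the second, we may assume $q>1$. The reductions of $1,h,\dots,h^{q-1}$ form a basis of $\kappa_y$ over $\kappa_y^q$, and $[L:L^{I_y}]=q$. So these powers form a basis of the valuation ring of $v_y$ over that of $L^{I_y}$. Thus $\sigma h\neq h$, and $h'=Q(h)$ for a polynomial $Q$ with integral coefficients in $L^{I_y}$. The quotient $(Q(\sigma h)-Q(h))/(\sigma h-h)$ reduces to $\overline Q{}'(\overline h)$. This equals $\theta$, because the coefficients of $\overline Q$ are $q$-th powers.
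\end{proof}

\begin{defi}\label{Def}
Put $m_x=\codim M^{I_y}$. Let $\Sw_u$ be the classical Swan conductor at $u$ of the representation $M^{I_y}$ of $\Gal(\kappa_y^q/\kappa_x)$. For a generator $h$ at $y$, put
\begin{align}
s(x)&=\sum_{\sigma\in I_y-\{1\}}\lambda(\sigma)\,v_y(\sigma h-h),\label{Def-s}\\
n_u&=m_x\ord_w(\omega_h)-\sum_{\sigma\in I_y-\{1\}}\lambda(\sigma)\ord_w(\sigma h-h),\label{Def-n}\\
\varphi_u&=\Sw_u-n_u-m_x.\label{Def-phi}
\end{align}
By \ref{Generators} and \eqref{SumLambda}, these real numbers do not depend on $h$. By conjugation, they do not depend on the choice of $(y,w)$ above $(x,u)$.
\end{defi}

We will see in \ref{Comparison} that $s(x)$ is the Swan conductor and $n_u$ the order at $u$ of the characteristic cycle, when $x=x_{0,t}$ with $t$ rational.

\begin{prop}\label{Local}
\begin{itemize}
\item[(i)] We have $n_u=0$ for almost all directions $u$ at $x$, and $\sum_un_u=-2m_x$.
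\item[(ii)] If $z$ is a uniformizer at $w$, then, in $\bR^2$,
\begin{equation}\label{Local1}
(s(x),\varphi_u)=\sum_{\sigma\in P_w-\{1\}}\lambda(\sigma)\,\nu_w\Big(\frac{\sigma z}{z}-1\Big).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Fix $y$, $h$ and a nonzero $\omega\in\Omega^1_{\kappa_x}$. By \eqref{Def-n}, $n_u-m_x\ord_u(\omega)$ is a finite sum $\sum_i\alpha_i\ord_w(b_i)$, where $\alpha_i\in\bR$ and $b_i\in\kappa_y^\times$ do not depend on $u$ or $w$. Average this identity over the places $w$ of $\kappa_y$ above $u$. The average of $\ord_w(b_i)$ is $\ord_u(N_{\kappa_y/\kappa_x}b_i)/|G_y|$. It vanishes for almost all $u$, and its sum over $u$ is $0$. The claim follows, since $\omega$ has degree $-2$.

(ii) We take $h=z$ in \ref{Def}, and write $I=I_y$ and $m=m_x$. An element $\sigma\in P_w-I$ acts nontrivially on $\kappa_y\subset k((\overline z))$, so it moves $\overline z$. Hence $v_y(\sigma z/z-1)=0$, and the first coordinates in \eqref{Local1} agree.

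Put $j(\sigma)=\ord_w(\sigma z/z-1)$. For $\sigma\in P_w-I$, this depends only on the class $\tau$ of $\sigma$ in $P_w/I$, and we write it $j(\tau)$. Below, $\tau$ runs over the nontrivial classes. At $w$, the extension $\kappa_y^q/\kappa_x$ has an inertia group of order $e/q$ and the uniformizer $\overline z^{\,q}$, and the lower ramification number of $\tau$ is $e\,j(\tau)$. The classical formulas for the different \cite[IV, Prop.~4]{Ser68} and the Swan conductor \cite[\S 19]{Ser98} therefore read
\[
\ord_w(\omega_z)=-1+\frac qe-q\sum_\tau j(\tau),\qquad
\Sw_u=q\sum_\tau\overline\lambda(\tau)j(\tau),
\]
where $\overline\lambda$ is the function of \ref{Lambda} for $M^I$. By \eqref{SumLambda}, we also have
\[
\sum_{\sigma\in I-\{1\}}\lambda(\sigma)\ord_w(\sigma z-z)=\frac{qm}{e}+\sum_{\sigma\in I-\{1\}}\lambda(\sigma)j(\sigma).
\]
Substituting in \eqref{Def-n} and \eqref{Def-phi} gives
\[
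\varphi_u=\sum_\tau q\big(m+\overline\lambda(\tau)\big)j(\tau)+\sum_{\sigma\in I-\{1\}}\lambda(\sigma)j(\sigma).
\]
Finally, the average of $\chi$ over the coset $\tau$ is the value at $\tau$ of the character of $M^I$. So $q(m+\overline\lambda(\tau))=\sum_{\sigma\in\tau}\lambda(\sigma)$, and the second coordinates agree.
\end{proof}

\section{Variation of conductors along a path}\label{Variation}

Fix a path $(x_\eps,u_\eps)$ starting from $(x,u)$, and a pair $(y,w)$ above $(x,u)$.

\begin{lem}\label{Transport}
For small $\eps>0$, one can choose $(y_\eps,w_\eps)$ above $(x_\eps,u_\eps)$ with the following properties.
\begin{itemize}
\item[(i)] For each $f\in L^\times$ we have, for all sufficiently small $\eps$,
\[
v_{y_\eps}(f)=v_y(f)+\eps\ord_w(f),\qquad\ord_{w_\eps}(f)=\ord_w(f).
\]
\item[(ii)] For all sufficiently small $\eps>0$, we have $G_{w_\eps}=G_{y_\eps}=G_w$.
\end{itemize}
\end{lem}

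\begin{proof}
Let $R$ (resp.\ $J$) be the set of elements of $L$ on which all the extensions of $\nu_u$ are $\geq0$ (resp.\ $>0$). Define $J_\eps$ in the same way from $\nu_{u_\eps}$. An element $f$ lies in $J$ if and only if $\nu_u$ is positive on the non-leading coefficients of $\prod_{\sigma\in G}(Y-\sigma f)\in F[Y]$, and similarly for $J_\eps$. So \ref{Paths} shows that, for each $f\in L$ and all sufficiently small $\eps$,
\begin{equation}\label{Transport1}
f\in J\iff f\in J_\eps.
\end{equation}

We use two standard facts \cite[VI, \S 7, no.~1]{Bou06}. The valuation ring of $\nu_w$ is the localization of $R$ at the ideal $\mathfrak m=\{f\in R\mid\nu_w(f)>0\}$. And there is $b\in R$ with $\nu_w(b-1)>0$ on which all the other extensions of $\nu_u$ are positive. Then $b\notin J$ and $b(b-1)\in J$. By \eqref{Transport1}, for small $\eps$ we can choose $(y_\eps,w_\eps)$ with $\nu_{w_\eps}(b)\leq0$ and $\nu_{w_\eps}(b(b-1))>0$. This forces $\nu_{w_\eps}(b)=0$.

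(i) Suppose first that $\nu_w(f)>0$. Since the residue field is $k$, we can write $f=f_1/(1+f_2)$ with $f_1,f_2\in\mathfrak m$. Both $bf_1$ and $bf_2$ lie in $J$, hence in $J_\eps$ for small $\eps$. So $\nu_{w_\eps}$ is positive on $f_1$ and $f_2$, and therefore on $f$.

Now let $f\in L^\times$ be arbitrary. We have $e\,\nu_w(f)\in\nu_u(F^\times)$, and $\nu_w$ and $\nu_u$ have the same residue field. So $f^e=f_0(1+f')$ with $f_0\in F^\times$ and $\nu_w(f')>0$. By the previous paragraph, $e\,\nu_{w_\eps}(f)=\nu_{u_\eps}(f_0)$ for small $\eps$. We conclude by \eqref{Move} for $f_0$.

(ii) If $\sigma\in G-G_w$, then $\nu_w(\sigma b)>0$. By (i), $v_{y_\eps}(\sigma b)>0=v_{y_\eps}(b)$ for small $\eps>0$, so $\sigma\notin G_{y_\eps}$. Thus $G_{w_\eps}\subset G_{y_\eps}\subset G_w$. By (i) for a uniformizer at $w$, the function $\ord_{w_\eps}$ takes the value $1/|G_w|$. So $|G_w|$ divides $|G_{w_\eps}|$, and the three groups coincide.
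\end{proof}

\begin{prop}\label{Linear}
For all sufficiently small $\eps\geq0$, we have
\[
s(x_\eps)=s(x)+\eps\varphi_u,\qquad\varphi_{u_\eps}=\varphi_u.
\]
\end{prop}

\begin{proof}
Let $z$ be a uniformizer at $w$. By \ref{Transport}, for small $\eps>0$ we have $P_{w_\eps}=P_w$, and $z/c$ is a uniformizer at $w_\eps$ if $c\in\bK$ has valuation $\eps/e$. Replacing $z$ by $z/c$ does not change $\sigma z/z-1$. So \eqref{Local1} involves the same finitely many elements of $L^\times$ at $w$ and at $w_\eps$. Apply \ref{Transport}(i) to them.
\end{proof}

\section{Positivity}\label{Positivity}

\subsection{}
For $(y,w)$ above $(x,u)$, put $\gamma_x=\codim M^{G_y}$ and $\gamma_u=\codim M^{G_w}$. These integers do not depend on $(y,w)$, and
\begin{equation}\label{Gamma}
m_x\leq\gamma_u\leq\gamma_x.
\end{equation}
For almost all directions $u$ at $x$, we have $\gamma_u=m_x$ and $\Sw_u=n_u=0$, hence $\varphi_u+\gamma_u=0$.

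\begin{lem}\label{Vertex}
At every Gauss point $x$, we have
\[
\sum_{u\neq\infty}(\varphi_u+\gamma_u)\geq\gamma_x-\varphi_\infty.
\]
\end{lem}

\begin{proof}
For a constructible sheaf $\cG$ of $\Lambda$-modules on $\bA^1_k$, of generic rank $\rho$, the Grothendieck--Ogg--Shafarevich formula \cite{Ray65} gives
\begin{equation}\label{GOS}
\chi(\bA^1_k,\cG)=\rho-\sum_{u\in\bA^1(k)}(\rho-\dim\cG_u)-\sum_{u\in\bP^1(k)}\Sw_u(\cG).
\end{equation}
Since $H^2$ vanishes on an affine curve, the left-hand side is at most $\dim H^0(\bA^1_k,\cG)$. Take for $\cG$ the direct image, from the generic point, of the Galois representation $M^{I_y}$ of $\kappa_x$. Then $\rho=\dim M-m_x$, the stalk $\cG_u$ is $M^{G_w}$, and $H^0(\bA^1_k,\cG)=M^{G_y}$. Therefore
\[
\sum_{u\neq\infty}(\gamma_u-m_x)+\sum_u\Sw_u\geq\gamma_x-m_x.
\]
Substitute $\Sw_u=\varphi_u+n_u+m_x$ and use $\sum_un_u=-2m_x$. The left-hand side becomes $\sum_{u\neq\infty}(\varphi_u+\gamma_u)+\varphi_\infty-m_x$.
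\end{proof}

\begin{prop}\label{Descent}
For every open disc $u\subset U$, we have $\varphi_u+\gamma_u\leq0$.
\end{prop}

\begin{proof}
Call an open disc $u\subset U$ \emph{bad} if $\varphi_u+\gamma_u>0$, and suppose that there is one. By Zorn's lemma, there is a nonempty maximal chain of bad discs. Its members have a common point $a\in\bK$, so they are the discs $D^\circ(a,t)$ for $t$ in some set $S\subset\bR$. Let $t_0=\sup S$.

We have $t_0<\infty$. Indeed, the \'etale cover $X\to U$ has a section over a small closed disc around $a$. For large $t$ and $x=x_{a,t}$, this section embeds $L$ into $\widehat F_x$ over $F$. Then $G_y$ is trivial, and $\varphi_u=\gamma_u=0$ for all directions $u$ at $x$.

We have $t_0\notin S$. Indeed, if $D^\circ(a,t_0)$ is bad, then so is $D^\circ(a,t_0+\eps)$ for small $\eps>0$, by \ref{Linear} and \ref{Transport}(ii). This contradicts maximality.

Now let $x=x_{a,t_0}$ and follow the path from $x$ in the direction $\infty$. By \ref{Linear} and \ref{Transport}(ii), there is $t_1<t_0$ such that, on $\left]t_1,t_0\right[$, the function $t\mapsto s(x_{a,t})$ is linear with slope $-\varphi_\infty$, and $\gamma_{x_{a,t}}=\gamma_\infty$. Here $\varphi_\infty$ and $\gamma_\infty$ are taken at $x$. Choose $t\in S\cap\left]t_1,t_0\right[$ and put $u=D^\circ(a,t)$. Then $\varphi_u=-\varphi_\infty$ by \ref{Linear} at $x_{a,t}$, and $\gamma_u\leq\gamma_{x_{a,t}}=\gamma_\infty\leq\gamma_x$ by \eqref{Gamma}. Hence
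\[
\gamma_x-\varphi_\infty\geq\gamma_u+\varphi_u>0.
\]
By \ref{Vertex}, some open disc $D^\circ(b,t_0)\subset D(a,t_0)$ is bad. It is strictly contained in every member of the chain, which again contradicts maximality.
\end{proof}

\begin{cor}\label{NoPole}
For every open disc $u\subset U$, we have $n_u\geq0$.
\end{cor}

\begin{proof}
By \ref{Descent} and \eqref{Gamma}, $n_u=\Sw_u-\varphi_u-m_x\geq\Sw_u+\gamma_u-m_x\geq0$.
\end{proof}

\section{Swan conductor of a meromorphic sheaf on a rigid annulus}\label{Conclusion}

\subsection{}\label{AS-Def}
Fix $t\in[r,r']\cap\bQ$ and resume the notation of \ref{Invariants}. Let $\kappa'$ be the residue field of $E'_t$, let $I$ be the inertia group of $E'_t/E_t$, and put $q=|I|$. Let $\varpi$ be a uniformizer of $E_t$. The logarithmic ramification filtration decomposes $M_t$ into parts $M^{(j)}$ of slope $j\geq0$, with $M^{(0)}=\overline M_t$. For $j>0$, the part $M^{(j)}$ is a sum of eigenspaces $M^{(j)}_\eta$ for characters $\psi\circ\eta$ of the $j$-th graded piece of the filtration. By definition (see \cite[\S 4]{Hu15}),
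\begin{equation}\label{AS-Def1}
\begin{split}
\sw_{\AS}(\cF,t)&=v(\varpi)\sum_jj\dim M^{(j)},\\
\CC_\psi(M_t)&=\bigotimes_{j>0}\bigotimes_\eta\big(\rsw(\eta)(\varpi^j)\big)^{\otimes\dim M^{(j)}_\eta},
\end{split}
\end{equation}
where $\rsw$ is the refined Swan conductor. In \ref{Invariants}, $\varpi$ is a uniformizer of $K'$.

\begin{thm}[{Kato \cite{Kat87b}, Hu \cite[10.4, 10.5]{Hu15}}]\label{KatoHu}
The cycle $\CC_\psi(M_t)$ lies in $(\Omega^1_{k(\overline T)})^{\otimes m_t}$. Let $h$ be a unit of the valuation ring of $E'_t$ with $\overline h\notin\kappa'^{\,p}$. Write
\[
\CC_\psi(M_t)=\Delta\cdot\big(\rd(\overline h^{\,q})\big)^{\otimes m_t},\qquad
\sigma h-h=\varpi^{i(\sigma)}\theta_\sigma\quad(\sigma\in I-\{1\}),
\]
where the differential is taken in $\kappa'^{\,q}$ and the $\theta_\sigma$ are units. Then, in $(\kappa'^\times/k^\times)\otimes_\bZ\bR$,
\begin{equation}\label{KatoHu1}
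[\Delta]=-\sum_{\sigma\in I-\{1\}}\lambda(\sigma)\,[\overline\theta_\sigma].
\end{equation}
\end{thm}

In the language of these references, $E'_t/(E'_t)^I$ is of type (II) with generator $h$. Formula \eqref{KatoHu1} is Hu's equality between the characteristic cycles of Abbes--Saito and of Kato, read modulo constants and after taking real parts of the coefficients. Both sides depend only on the restriction of $M_t$ to the $p$-group $I$, and are unchanged when this restriction is lifted to characteristic zero.

\begin{prop}\label{Comparison}
Let $t\in[r,r']\cap\bQ$ and $x=x_{0,t}$. Then $s(x)=\sw_{\AS}(\cF,t)$ and $m_x=m_t$. For every direction $u\in\bP^1(k)$ at $x$, we have
\[
n_u=\ord_u\CC_\psi(M_t),\qquad\Sw_u=\Sw_u(\overline M_t).
\]
\end{prop}

\begin{proof}
The field $E_t$ lies in $\widehat F_x$ and has the same residue field $\kappa_x$. Choose $y$ above $x$. We can take for $E'_t$ the subfield of the completion $\widehat L_y$ generated by $E_t$ and the image of $\cO(X_0)$, and for $M_t$ the restriction of $M$. Then $\widehat L_y=E'_t\widehat F_x$, so $G_y\subset\Gal(E'_t/E_t)$. As $E'_t/E_t$ has ramification index $1$,
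\[
|G_y|\leq[E'_t:E_t]=[\kappa':\kappa_x]\leq[\kappa_y:\kappa_x]=|G_y|.
\]
Hence $G_y=\Gal(E'_t/E_t)$, $\kappa_y=\kappa'$ and $I_y=I$. This proves the claims on $m_x$ and $\Sw_u$.

Since $L\cap E'_t$ is dense in $E'_t$, we can use the same $h$ in \ref{Def} and \ref{KatoHu}. For $\varpi\in K'$, we have $\ord_w(\overline\theta_\sigma)=\ord_w(\sigma h-h)$. So applying $\ord_w$ to \eqref{KatoHu1} gives $\ord_u\CC_\psi(M_t)=n_u$.

Now replace $\varpi$ by the uniformizer $T\varpi$. By \eqref{AS-Def1}, the left-hand side of \eqref{KatoHu1} increases by $(\sum_jj\dim M^{(j)})[\overline T]$. The right-hand side increases by $(\sum_\sigma\lambda(\sigma)i(\sigma))[\overline T]$. As $[\overline T]\neq0$, the two coefficients are equal. Multiplying by $v(\varpi)$ gives $\sw_{\AS}(\cF,t)=s(x)$.
\end{proof}

\subsection{}\label{Proof}
\emph{Proof of Theorem \ref{Main}.}
For real $t\in[r,r']$, put $s(t)=s(x_{0,t})$. By \ref{Comparison}, this function extends $\sw_{\AS}(\cF,\cdot)$. By \ref{Linear}, it is linear on some interval $[t,t+\eps]$ for every $t<r'$, and on some interval $[t-\eps,t]$ for every $t>r$. Since $[r,r']$ is compact, $s$ is continuous and piecewise linear with finitely many pieces.

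By \ref{Linear} again, the right and left derivatives of $s$ at $t$ are $\varphi_0$ and $-\varphi_\infty$, taken at $x=x_{0,t}$. By \eqref{Def-phi} and \ref{Local}(i),
\[
\varphi_0=(-n_0-m_x)+\Sw_0,\qquad
-\varphi_\infty=(-n_0-m_x)-\Sw_\infty-\sum_{u\in k^\times}n_u.
\]
For rational $t$, these are the formulas of (iii), by \ref{Comparison}. Their right-hand sides are integers, and each piece has a rational interior point. This completes the proof of (i).

Let $t\in\left]r,r'\right[$ be a real number other than the $r_i$. The directions $u\neq0,\infty$ at $x_{0,t}$ are then open discs contained in $U$, so $n_u\geq0$ by \ref{NoPole}. Thus the jump of the derivative at $t$,
\begin{equation}\label{Jump}
\frac{d}{dt}s(t+)-\frac{d}{dt}s(t-)=\Sw_0+\Big(\Sw_\infty+\sum_{u\in k^\times}n_u\Big),
\end{equation}
is a sum of two nonnegative terms. This proves (ii). For rational $t$, the two terms are $\delta^+(t)$ and $\delta^-(t)$. They both vanish if $t$ is not a corner, which proves (iv). \qed

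\begin{rem}\label{Counterexample}
The corners must be excluded from \eqref{Main2}, whatever definition of $\varphi_s$ one adopts. Indeed, let $t<a<t'$. Adding the identities \eqref{Main2} for $(t,a)$ and $(a,t')$, and subtracting the one for $(t,t')$, shows that $a$ is not a corner.

Corners do occur. Let $K=k((\pi))$ with $v(\pi)=1$, let $[r,r']=[0,2]$, and let $\cF$ be the lisse sheaf of rank one attached to $\psi$ and the cover $z^p-z=\pi/\xi$. For $t\leq1$, the extension $E'_t/E_t$ is unramified. For $t>1$, its inertia group has order $p$, and $z/c$ is a generator if $v(c)=(1-t)/p$. So \eqref{Def-s} gives
\[
\sw_{\AS}(\cF,t)=\max(0,t-1).
\]
Here $\varphi_s(\cF,1)=0$, since $m_1=0$, while $\varphi_s(\cF,t')=1$ for $1<t'<2$. For the pair $(1,t')$, the two sides of \eqref{Main2} are $0$ and $-1$. Their difference is $\delta^+(1)=1$, the Swan conductor at $0$ of the residual cover $\overline z^{\,p}-\overline z=1/\overline T$.
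\end{rem}

\end{document}
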